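# Naive Comprehension without Contraction: an Algebraic Classification of Structural Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grišin showed that unrestricted comprehension is consistent once contraction is removed from the logic. Which other principles can then be added has remained unclear, even for the basic fuzzy logic MTL. We answer this question for the whole class $\mathcal P_3$, whose axioms translate into structural rules of hypersequent calculi. A decomposition of the arrow, as in Miquey's conjunctive algebras, turns each such axiom into a statement about contradictory tensors.

We first build a conjunctive algebra of lattice paths in which comprehension holds up to a separator. We then derive a paradox from the scheme $\neg\varphi^N\vee\neg(\neg\varphi)^N$, however large $N$ is. These two results meet: over affine logic with constant domains, a set of $\mathcal P_3$ axioms is consistent with comprehension if and only if it is valid in the algebra of paths. For finite sets this criterion is decidable. It rules out MTL, all its extensions, and all the axioms of bounded width.

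## 1 Introduction

Russell's paradox uses one hypothesis twice, and Grišin [10] showed that the duplication is essential. Unrestricted comprehension is consistent in *affine logic*, the sequent calculus without contraction. This logic is weak, and one would like to know how far it can be strengthened. Bounded forms of contraction are excluded by a paradox of Moh [17]. Restall [19] conjectured that it suffices to avoid every definable implication that contracts, but Rogerson and Butchart [20] refuted this.

**Fuzzy logics.** The most studied candidates have linearly ordered truth values. Skolem [21] proposed Łukasiewicz logic, and he, Chang [5] and Fenstad [9] proved fragments of comprehension consistent in it. White [24] published a proof for the full scheme, in which Terui [22] found a gap. Hájek [11] showed that adding induction gives a contradiction (see also [25]). In 2026, Terui [23] proved another fragment consistent and listed the full problem as open. Běhounek and Haniková [3] developed the theory over the much weaker logic MTL [8], where, to our knowledge, its consistency has also been open. Paradoxes in the style of Moh cannot decide these cases. They involve finitely many self-referential sentences, and Brouwer's theorem gives such sentences values in $[0,1]$.

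**Structural axioms.** Bounded contraction and the prelinearity axiom of MTL both belong to the class $\mathcal P_3$ of Ciabattoni, Galatos and Terui [6, 7]. So do weak excluded middle and the axioms of bounded width. We determine exactly which sets of $\mathcal P_3$ axioms are consistent with comprehension. The problem for MTL is one instance, and its answer is negative.

**Conjunctive algebras.** Building on Miquel's implicative algebras [15], Miquey [16] decomposed the arrow as $\neg(a\otimes\neg b)$ in a complete lattice. Validity is given by a separator $\mathcal S$. Reversing the order turns the conjunction into a disjunction, whose separator is $\neg^{-1}(\mathcal S)$. We use this vocabulary, without contraction, in three places:

- the decomposition reduces a structural axiom to a linear condition on tensors;
- a separator absorbs the cost of unfolding a set in our model;
- a separator and its reverse give the three-valued logic in which our paradox is carried out.

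**Other antecedents.** Our model adapts step-indexing [1] and size-based realizability [13]. Bacon [2] also uses contractive maps to interpret self-reference. The paradox borrows its shape from the maps of Lin and Sternfeld [14] and of Hirsch, Papadimitriou and Vavasis [12], which push a fixed point along a path. The treatment of equality and recursion follows [4, 10, 11].

**Outline of the paper.** Section 2 recalls the setting and decomposes structural axioms. Section 3 presents the model and Section 4 the paradox. Section 5 combines them into the classification.

*The proofs are collected in the appendices. The only substantial result that they take from the literature is Theorem 2.*

## 2 Affine conjunctive algebras

### 2.1 Naive set theory in brief

We work in intuitionistic affine predicate logic, that is, first-order $\mathrm{FL_{ew}}$ [18], with $\otimes,\to,\wedge,\vee,\top,\bot,\forall,\exists$. We write $\neg\varphi$ for $\varphi\to\bot$, and $\varphi\leftrightarrow\psi$ for $(\varphi\to\psi)\wedge(\psi\to\varphi)$. The $k$-fold tensor is $\varphi^k$, with $\varphi^0=\top$, and $\neg\varphi^k$ means $\neg(\varphi^k)$. The dual operations are

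$$\varphi\mathbin{⅋}\psi\triangleq\neg(\neg\varphi\otimes\neg\psi),\qquad k\cdot\varphi\triangleq\neg(\neg\varphi)^k .$$

A theory $T$ is a set of sentences. We write $T\vdash\varphi$ if a sequent $\tau_1,\dots,\tau_k\vdash\varphi$ is derivable with all $\tau_i\in T$, repetitions being allowed. Thus $T+\psi$ is inconsistent if and only if $T\vdash\neg\psi^k$ for some $k$. A scheme or a propositional formula stands for the universal closures of its instances.

The terms are the variables and the abstractions $\{x\mid\varphi\}$, and the atomic formulas are $t\in u$. *Naive set theory* $\mathsf{NS}$ is the scheme

$$t\in\{x\mid\varphi\}\leftrightarrow\varphi[t/x].$$

There is no extensionality and no induction. We write $\mathsf{CD}$ for the constant domain scheme $\forall x(\varphi\vee\psi)\to\varphi\vee\forall x\psi$, where $x$ is not free in $\varphi$. It is part of the usual first-order fuzzy logics.

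The propositional models are the $\mathrm{FL_{ew}}$-*algebras*. These are bounded lattices with a commutative monoid $(\otimes,\top)$ and an arrow such that $a\otimes b\preccurlyeq c$ iff $a\preccurlyeq b\to c$. A formula is *valid* in such an algebra if it always takes the value $\top$.

### 2.2 Structures and separators

A conjunctive structure [16] is a complete lattice with a tensor that distributes over joins and a negation that turns joins into meets.

**Definition 1 (Affine conjunctive algebra).** A conjunctive structure is *affine* if $(\otimes,\top)$ is a commutative monoid and $a\otimes b=\bot$ is equivalent to $a\preccurlyeq\neg b$. A *separator* is an upward closed set that contains $\top$ and is closed under $\otimes$. It is *consistent* if it omits $\bot$. An *affine conjunctive algebra* is an affine structure with a separator.

Compared with [16], we have dropped the combinator for contraction. The four other combinators equal $\top$ in an affine structure.

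### 2.3 Decomposing structural axioms

The substructural hierarchy starts with the set $\mathcal P_0=\mathcal N_0$ of variables. The class $\mathcal P_{n+1}$ is generated from $\mathcal N_n\cup\{\top,\bot\}$ by $\otimes$ and $\vee$. The class $\mathcal N_{n+1}$ is generated from $\mathcal P_n\cup\{\top,\bot\}$ by $\wedge$ and by implications with antecedent in $\mathcal P_{n+1}$.

An *analytic clause* is a universally quantified statement

$$s_1\preccurlyeq u_1\text{ and }\dots\text{ and }s_m\preccurlyeq u_m\ \Longrightarrow\ t_1\preccurlyeq z_1\text{ or }\dots\text{ or }t_n\preccurlyeq z_n\qquad(n\ge1).$$

Here each $t_i$ is a possibly empty tensor of variables, each $z_i$ is a variable or $\bot$, and no variable occurs twice in the conclusion. Each $s_j$ is a tensor of variables occurring in $t_1,\dots,t_n$. Each $u_j$ is $\bot$ or one of the $z_i$.

**Theorem 2 (Ciabattoni, Galatos, Terui [6, 7]).** From $\alpha\in\mathcal P_3$ one can compute a finite set of analytic clauses such that a subdirectly irreducible $\mathrm{FL_{ew}}$-algebra validates $\alpha$ if and only if it satisfies these clauses.

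We call them the *clauses of* $\alpha$. To decompose a clause, substitute $\neg y_i$ for each variable $z_i$, with $y_i$ fresh, and rewrite $t\preccurlyeq\neg y$ as $t\otimes y=\bot$. This gives its *conjunctive form*

$$p_1=\bot\text{ and }\dots\text{ and }p_m=\bot\ \Longrightarrow\ \textstyle\bigotimes B_1=\bot\text{ or }\dots\text{ or }\bigotimes B_n=\bot .$$

The *blocks* $B_i$ are disjoint sets of variables, and the *premises* $p_j$ are tensors of these variables. A clause implies its conjunctive form. The two are equivalent when negation is involutive, since every element is then a negation.

**Definition 3 (Tameness).** A block $B$ is *tame* if for every weight $w:B\to\mathbb N$ some premise $p$ has all its variables in $B$ and satisfies $w(p)\le w(B)$. Weights are summed with multiplicity. A clause is *tame* if it has a tame block.

**Example 4.** We write tensors by juxtaposition.

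| Axiom | Conjunctive form | Tame |
|---|---|---|
| $x\to x^2$ | $x^2y=\bot\Rightarrow xy=\bot$ | no |
| $xx'\to x^2\vee x'^2$ | $x^2y=x'^2y=\bot\Rightarrow xx'y=\bot$ | yes |
| $(x\to x')\vee(x'\to x)$ | $xy'=x'y=\bot\Rightarrow xy=\bot$ or $x'y'=\bot$ | no |

In the last case, which is prelinearity, no premise lies inside a block.

## 3 A model: the algebra of paths

We measure a formula by a cost $a(k)$, which depends on the number $k$ of times that sets may be unfolded. Truth costs $0$ and falsity costs $k$.

**Definition 5 (Paths).** A *path* is a map $a:\mathbb N\to\mathbb N$ with $a(0)=0$ and $a(k+1)-a(k)\in\{0,1\}$. On the set $\mathbb W$ of paths, we put $a\preccurlyeq b$ when $a\ge b$ pointwise, and

$$(\neg a)(k)\triangleq k-a(k),\qquad (a\otimes b)(k)\triangleq\min_{j\le k}\big(a(j)+b(j)+k-j\big).$$

**Proposition 6.** $\mathbb W$ is an affine conjunctive structure with involutive negation. Moreover:

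1. $a_1\otimes\dots\otimes a_n=\bot$ if and only if $\sum_i a_i(k)\ge k$ for all $k$.
2. The arrow $a\to b\triangleq\neg(a\otimes\neg b)$ makes $\mathbb W$ an $\mathrm{FL_{ew}}$-algebra, and $(a\to b)(k)=\max_{j\le k}(b(j)-a(j))$.
3. The bounded paths form a consistent separator.

The value of an operation at time $k$ depends only on its arguments up to time $k$. We can therefore interpret $t\in\{x\mid\varphi\}$ as $\varphi[t/x]$ delayed by one step. A delay changes a path by at most $1$, so comprehension lands in the separator.

**Theorem 7 (Consistency).** If $\Sigma$ is a set of propositional formulas valid in $\mathbb W$, then $\mathsf{NS}+\mathsf{CD}+\Sigma$ is consistent.

This covers double negation elimination and the distributivity of $\wedge$ over $\vee$. By Proposition 6(1), it also covers the tame axioms.

**Proposition 8.** If all the clauses of $\alpha\in\mathcal P_3$ are tame, then $\alpha$ is valid in $\mathbb W$.

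## 4 A paradox: growing and cutting ladders

For $N\ge1$, consider the scheme

$$\mathsf{EM}_N:\qquad \neg\varphi^N\vee N\cdot\varphi .$$

It becomes weaker as $N$ grows. For $N\geq 2$ it holds in Łukasiewicz logic, so no propositional fixed point refutes it. In this section we fix $N$, assume that $\mathsf{NS}+\mathsf{EM}_N$ is consistent, and reach a contradiction. We do not use $\mathsf{CD}$.

### 4.1 Internal logic

A maximal consistent theory $\mathcal S$ acts as a separator on sentences. We call a sentence *true* if it lies in $\mathcal S$, and *false* if it lies in the reversed separator $\neg^{-1}(\mathcal S)$. A sentence may be neither. We call it *possible* if it is not false.

**Lemma 9 (Separator).** After adding constants, there is a maximal consistent $\mathcal S\supseteq\mathsf{NS}+\mathsf{EM}_N$ such that:

1. if $\varphi^N$ is possible, then $N\cdot\varphi$ is true;
2. if $\psi(t)$ is false for all closed terms $t$, then $\exists x\,\psi^N$ is false.

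We fix such an $\mathcal S$ and define two dual quantifiers and a *sharpening*:

$$\exists^*x\,\psi\triangleq\exists x\,\psi^N,\qquad \forall^*x\,\psi\triangleq\neg\exists^*x\,\neg\psi,\qquad\sigma\varphi\triangleq N\cdot(\varphi^N).$$

We say that $\psi$ *refines* $\varphi$ if $\psi$ is true whenever $\varphi$ is true, and false whenever $\varphi$ is false.

**Proposition 10 (Connectives).**

1. $\neg\varphi$ is true if $\varphi$ is false, and false if $\varphi$ is true.
2. $\varphi\otimes\psi$ is true if both factors are true, and false if one is false. The dual holds for $⅋$.
3. $\exists^*x\,\psi$ is true if one closed instance is true, and false if all are false. The dual holds for $\forall^*$.
4. Each of $\varphi^N$, $N\cdot\varphi$ and $\sigma\varphi$ refines $\varphi$.
5. If $\varphi^{N^2}$ is possible, then $\sigma\varphi$ is true. If $(\neg\varphi)^{N^2}$ is possible, then $\sigma\varphi$ is false.

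Let $t=u$ be the Leibniz equality $\forall z(t\in z\to u\in z)$. Put $0\triangleq\{x\mid\bot\}$ and $\{t\}\triangleq\{x\mid x=t\}$.

**Lemma 11 (Equality).** Every closed equation is true or false. True equality is an equivalence relation, and replacing a term by an equal one preserves truth and falsity. Let $M$ be the set of closed terms modulo this relation. Then $a\mapsto\{a\}$ is an injection of $M$ into $M\setminus\{0\}$, and some term $\langle x,y\rangle$ defines an injection $M^2\to M$.

In particular, the numerals $0$, $1\triangleq\{0\}$, $2\triangleq\{1\}$, … are distinct in $M$.

**Lemma 12 (Recursion).** Let $\Psi_1(\bar x_1),\dots,\Psi_n(\bar x_n)$ be formulas that may contain predicate symbols $P_1,\dots,P_n$ of the corresponding arities. One can substitute formulas for these symbols so that $P_i(\bar a)$ refines $\Psi_i(\bar a)$ for all $i$ and all $\bar a$ in $M$.

### 4.2 Ladders

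A *diagram*, over a finite list of predicate symbols, declares each atom over $M$ true, false or undetermined. One diagram *refines* another if it does so atom by atom. A *system* is a list of formulas, one for each symbol. It determines a diagram, and we use the same vocabulary for both. For a system $\mathbf X$, we write $\sigma\mathbf X$ for the system of its sharpened formulas.

A *condition* is a sentence built from atoms and negated atoms by $\wedge,\vee,\exists,\forall$. It *holds* in a diagram if it is classically satisfied over $M$ when an atom is read as "is true" and a negated atom as "is false". Conditions are preserved by refinement.

Conditions can also be tested internally. Let $\theta^\sharp(\mathbf X)$ be obtained from $\theta$ by inserting the formulas of $\mathbf X$, raising each literal to the power $N^2$, and replacing $\wedge,\vee,\exists,\forall$ by $\otimes,⅋,\exists^*,\forall^*$.

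**Lemma 13 (Test).** If $\theta$ holds in $\mathbf X$, then $\theta^\sharp(\mathbf X)$ is true. If $\theta^\sharp(\mathbf X)$ is possible, then $\theta$ holds in $\sigma\mathbf X$.

We now take the symbols $D(x)$, $R(x,y)$ and $C_i(x)$ for $i\in\mathbb Z/3$. The *support* of a diagram is the set of $a$ for which $D(a)$ is not false. The diagram is *empty* if its support is. An element $a$ is *firm* if $D(a)$ is true. We write $a<b$ when $R(a,b)$ is true.

**Definition 14 (Ladder).** A diagram is a *ladder* if the following hold on its support.

1. Every atom $R(a,b)$ or $C_i(a)$ is true or false. For each $a$, exactly one $C_i(a)$ is true, and this $i$ is the *label* $\ell(a)$. The relation $<$ is a strict weak order, and $\ell$ is constant on its incomparability classes, called *rungs*.
2. Each $a$ is either minimal with label $0$, or has a firm $a^-<a$ with nothing strictly between them and $\ell(a)=\ell(a^-)+1$.
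3. If there is a rung, there is a top rung.

Ladders may be infinite, since finiteness is not expressible by a condition. The *depth* of an element or rung is the number of rungs above it, in $\mathbb N\cup\{\infty\}$.

**Lemma 15.** There is a condition $\mathrm{Lad}$ that holds exactly in ladders. If a ladder with top label $\ell$ has an element of depth at least $d\in\mathbb N$, then it has a rung of depth $d$. This rung has label $\ell-d$, and it contains a firm element if $d\ge1$.

### 4.3 Growing and cutting

Let $s(x)\triangleq\{\{x\}\}$, an injection that omits $0$ and $1$. Given a ladder $\mathbf X$, we form a ladder $2+\mathbf X$ as follows. We move $\mathbf X$ along $s$ and add $2$ to its labels. Below it, we put firm elements $0<1$ with labels $0$ and $1$. Outside the resulting support, $D$ is false and the other atoms are undetermined.

This operation can be carried out on systems. Given $\mathbf X=(D,R,C_i)$, define $\mathbf X^+$ by

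$$\begin{aligned}
D^+(x)&\triangleq (x=0)\mathbin{⅋}(x=1)\mathbin{⅋}\exists^*u\,(x=s(u)\otimes D(u)),\\
R^+(x,y)&\triangleq(x=0\otimes\neg(y=0))\mathbin{⅋}(x=1\otimes\exists^*u\;y=s(u))\\
&\qquad\mathbin{⅋}\exists^*u\,\exists^*u'\,(x=s(u)\otimes y=s(u')\otimes R(u,u')),\\
C_i^+(x)&\triangleq\delta_i(x)\mathbin{⅋}\exists^*u\,(x=s(u)\otimes C_{i-2}(u)),
\end{aligned}$$

where $\delta_0,\delta_1,\delta_2$ are $x=0$, $x=1$ and $\bot$. By Proposition 10 and Lemma 11, these are definitions by cases. Hence $\mathbf X^+$ refines $2+\mathbf X$ whenever $\mathbf X$ is a ladder.

For a sentence $r$, the system $\mathrm{Cut}_r\mathbf X$ keeps $R$ and the $C_i$, and replaces $D(x)$ by

$$\big(D(x)^N\otimes r\big)\mathbin{⅋}\big(D(x)\otimes\exists^*y\,(R(x,y)\otimes N\cdot D(y))\big).$$

The dual operations $D^N$ and $N\cdot D$ cooperate here. If the first leaves an element possible, the second makes its predecessor firm. So cutting yields a ladder even when $r$ is neither true nor false.

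**Definition 16 (Truncation).** A ladder $\mathbf X$ is a *$k$-truncation* of a ladder $\mathbf E$ if:

1. the atoms $R,C_i$ of $\mathbf X$ refine those of $\mathbf E$;
2. the support of $\mathbf X$ consists of elements of the support of $\mathbf E$ of depth at least $k$;
3. every firm element of $\mathbf E$ of depth at least $k+1$ is firm in $\mathbf X$.

**Lemma 17 (Cutting).** Let the system $\mathbf X$ be a ladder.

1. $\mathrm{Cut}_r\mathbf X$ is a ladder for every $r$.
2. If $r$ is true, then $\mathrm{Cut}_r\mathbf X$ refines $\mathbf X$.
3. If $r$ is false and $\mathbf X$ is a $k$-truncation of $\mathbf E$, then $\mathrm{Cut}_r\mathbf X$ is a $(k+1)$-truncation of $\mathbf E$.
4. If $\mathbf X$ is a $k$-truncation of $\mathbf E$, then so is every refinement of $\mathbf X$, and the maximal elements of $\mathbf X$ have depth $k$ or $k+1$ in $\mathbf E$.

### 4.4 The paradoxical system

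Take symbols $\mathbf P=(D,R,C_i)$ and a nullary symbol $F$. Define

$$\theta\triangleq\neg F\vee\forall x\,\neg D(x)\vee(F\wedge\mathrm{Lad}),\qquad v\triangleq\theta^\sharp(F,\mathbf P),\qquad r\triangleq v^N,$$

$$\mathbf L\triangleq(\sigma F\otimes\sigma D,\ \sigma R,\ \sigma C_i).$$

By Lemma 12, we can choose formulas for these symbols so that

$$F\text{ refines }N\cdot v,\qquad \mathbf P\text{ refines }\mathrm{Cut}_r\,\mathrm{Cut}_r\,\mathrm{Cut}_r(\mathbf L^+).\tag{$*$}$$

Informally, the system tests whether it is a ladder. If the test is true, it grows. If the test is false, it switches itself off, which makes the test true. In between, it repairs itself by sharpening and then shrinks. The labels detect both growth and shrinking, even on an infinite ladder.

**Theorem 18 (Paradox).** For every $N\ge1$, the theory $\mathsf{NS}+\mathsf{EM}_N$ is inconsistent.

## 5 Structural axioms, classified

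It remains to connect an arbitrary clause that is not tame with the paradox. The connection goes through a version of $\mathsf{EM}_N$ with several alternatives.

**Definition 19 (Narrow theory).** Let $n,N\ge1$. A theory $T$ is *$(n,N)$-narrow* if, for all formulas $c_1,\dots,c_n$ with $T\vdash\neg(c_i\otimes c_j)$ whenever $i\neq j$, we have $T\vdash\neg c_1^N\vee\dots\vee\neg c_n^N$.

In a conjunctive form that is not tame, Moh's sentences refute the premises lying inside a block, while the $c_i$ refute those that meet two blocks. This gives:

**Proposition 20.** If some clause of $\alpha\in\mathcal P_3$ is not tame, then every theory containing $\mathsf{NS}+\alpha$ is $(n,N)$-narrow for some $n$ and $N$.

The paradox then removes the alternatives one at a time.

**Proposition 21.** Every $(n,N)$-narrow theory containing $\mathsf{NS}+\mathsf{CD}$ is inconsistent.

**Theorem 22 (Main result).** For any set $\Sigma\subseteq\mathcal P_3$, the following are equivalent:

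1. $\mathsf{NS}+\mathsf{CD}+\Sigma$ is consistent;
2. every clause of every member of $\Sigma$ is tame;
3. every member of $\Sigma$ is valid in $\mathbb W$.

For finite $\Sigma$, these conditions are decidable.

**Corollary 23.**

1. The $\mathcal P_3$ axioms that are separately consistent with $\mathsf{NS}+\mathsf{CD}$ are jointly consistent with it.
2. $\mathsf{NS}+\mathsf{CD}$ is inconsistent with each axiom of bounded width $\bigvee_{i\ne j}(x_i\to x_j)$, where $0\le i,j\le n$.
3. $\mathsf{NS}$ is inconsistent with prelinearity, even without $\mathsf{CD}$. It is therefore inconsistent over MTL and over all its extensions, including IMTL and Łukasiewicz logic.

## 6 Conclusion

### 6.1 An algebraic view on the paradoxes

Once the arrow is decomposed, a structural axiom says that contradictions among some tensors force a contradiction in one of several blocks. Comprehension tolerates the axiom exactly when one block can be chosen in advance and the inference to that block never duplicates weight. Moh's paradox is the obstruction for a single block. Ladders supply the obstruction when the choice of block matters.

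### 6.2 From sentences to predicates

Prelinearity is consistent with all propositional fixed points, by Brouwer's theorem [23]. Corollary 23 shows that this does not carry over to comprehension. The difference lies in the operation $2+\mathbf X$. It needs a recursively defined predicate on a domain that embeds properly into itself, and so has no finite-dimensional counterpart.

### 6.3 Future work

Our argument needs $\mathsf{CD}$ only for clauses with at least three blocks, and we do not know whether it can be avoided there. We have also worked throughout with abstraction terms and with weakening. Finally, Theorems 7 and 18 apply beyond $\mathcal P_3$, but we have no classification at the higher levels of the hierarchy.

## References

1. A. Appel and D. McAllester. An indexed model of recursive types for foundational proof-carrying code. *ACM TOPLAS* 23, 2001.
2. A. Bacon. A new conditional for naive truth theory. *Notre Dame J. Formal Logic* 54, 2013.
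3. L. Běhounek and Z. Haniková. Set theory and arithmetic in fuzzy logic. In *Petr Hájek on Mathematical Fuzzy Logic*, pages 63–89. Springer, 2015.
4. A. Cantini. The undecidability of Grišin's set theory. *Studia Logica* 74, 2003.
5. C. C. Chang. The axiom of comprehension in infinite valued logic. *Math. Scand.* 13, 1963.
6. A. Ciabattoni, N. Galatos and K. Terui. From axioms to analytic rules in nonclassical logics. In *LICS*, 2008.
7. A. Ciabattoni, N. Galatos and K. Terui. Algebraic proof theory: hypersequents and hypercompletions. *Ann. Pure Appl. Logic* 168, 2017.
8. F. Esteva and L. Godo. Monoidal t-norm based logic: towards a logic for left-continuous t-norms. *Fuzzy Sets and Systems* 124, 2001.
9. J. E. Fenstad. On the consistency of the axiom of comprehension in the Łukasiewicz infinite valued logic. *Math. Scand.* 14, 1964.
10. V. N. Grišin. Predicate and set-theoretic calculi based on logic without contractions. *Math. USSR Izvestiya* 18, 1982.
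11. P. Hájek. On arithmetic in the Cantor–Łukasiewicz fuzzy set theory. *Arch. Math. Logic* 44, 2005.
12. M. Hirsch, C. Papadimitriou and S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity* 5, 1989.
13. M. Hofmann. Linear types and non-size-increasing polynomial time computation. *Inform. and Comput.* 183, 2003.
14. P. K. Lin and Y. Sternfeld. Convex sets with the Lipschitz fixed point property are compact. *Proc. AMS* 93, 1985.
15. A. Miquel. Implicative algebras: a new foundation for realizability and forcing. *Math. Struct. Comput. Sci.* 30, 2020.
16. É. Miquey. Revisiting the duality of computation: an algebraic analysis of classical realizability models. In *CSL*, LIPIcs 152, article 30, 2020.
17. Moh Shaw-Kwei. Logical paradoxes for many-valued systems. *J. Symbolic Logic* 19, 1954.
18. H. Ono and Y. Komori. Logics without the contraction rule. *J. Symbolic Logic* 50, 1985.
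19. G. Restall. How to be really contraction free. *Studia Logica* 52, 1993.
20. S. Rogerson and S. Butchart. Naïve comprehension and contracting implications. *Studia Logica* 71, 2002.
21. T. Skolem. Bemerkungen zum Komprehensionsaxiom. *Z. Math. Logik Grundlagen Math.* 3, 1957.
22. K. Terui. A flaw in R. B. White's article "The consistency of the axiom of comprehension in the infinite-valued predicate logic of Łukasiewicz". Note, 2014.
23. K. Terui. On the consistency of naive set theories over substructural and fuzzy logics. In *FSCD*, LIPIcs 378, article 30, 2026.
24. R. B. White. The consistency of the axiom of comprehension in the infinite-valued predicate logic of Łukasiewicz. *J. Philos. Logic* 8, 1979.
25. S. Yatabe. Comprehension contradicts to the induction within Łukasiewicz predicate logic. *Arch. Math. Logic* 48, 2009.

## A The algebra of paths

**Proof of Proposition 6.** Paths are closed under nonempty pointwise minima and maxima, which give the joins and the meets respectively. The bounds are $\top(k)=0$ and $\bot(k)=k$. Negation is an order-reversing involution, so it turns joins into meets.

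For a nondecreasing $f:\mathbb N\to\mathbb N$ with $f(0)=0$, put $\lfloor f\rfloor(k)=\min_{j\le k}(f(j)+k-j)$. We have $\lfloor f\rfloor\le f$ and

$$\lfloor f\rfloor(k+1)=\min\big(\lfloor f\rfloor(k)+1,\ f(k+1)\big),$$

so $\lfloor f\rfloor$ is a path. A path $c\le f$ satisfies $c(k)\le c(j)+k-j\le f(j)+k-j$ for $j\le k$. Hence $\lfloor f\rfloor$ is the pointwise greatest path below $f$.

For a path $c$, we have

$$\big\lfloor\lfloor f\rfloor+c\big\rfloor(k)=\min_{i\le j\le k}\big(f(i)+c(j)+k-i\big)=\lfloor f+c\rfloor(k),$$

because $c$ is nondecreasing. So $(\otimes,\top)$ is a commutative monoid and $a_1\otimes\dots\otimes a_n=\lfloor\sum_i a_i\rfloor$. Consequently

$$a_1\otimes\dots\otimes a_n\preccurlyeq c\iff\textstyle\sum_i a_i\ge c\text{ pointwise}.$$

Taking $c=\bot$ gives (1), and shows that $a\otimes b=\bot$ iff $a\preccurlyeq\neg b$. It also follows that

$$a\otimes b\preccurlyeq c\iff a\otimes b\otimes\neg c=\bot\iff a\preccurlyeq\neg(b\otimes\neg c).$$

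Thus the tensor is residuated and distributes over joins. The formula in (2) follows by unfolding the definitions. For (3), note that $a\otimes b\le a+b$ pointwise and that $\bot$ is unbounded. ∎

The same computations apply to the set $\mathbb W_k$ of paths on $\{0,\dots,k\}$. The restriction maps preserve all operations, including arbitrary joins and meets.

**Proof of Theorem 7.** Every closed term is an abstraction. We define $[\varphi](k)$ for all sentences by induction on $k$, and then on the number of logical symbols outside terms. For atoms we put

$$[t\in\{x\mid\varphi\}](0)=0,\qquad[t\in\{x\mid\varphi\}](k+1)=[\varphi[t/x]](k).$$

Connectives are interpreted in $\mathbb W_k$, and quantifiers by joins and meets over all closed instances. The delay of a path is a path, so this defines $[\varphi]\in\mathbb W$.

The rules of affine logic are sound in a complete $\mathrm{FL_{ew}}$-algebra. Hence every closed instance of a derivable sequent $\tau_1,\dots,\tau_n\vdash\varphi$ satisfies $[\tau_1]\otimes\dots\otimes[\tau_n]\preccurlyeq[\varphi]$.

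The instances of $\Sigma$ have value $\top$. So do those of $\mathsf{CD}$, since joins and meets are computed pointwise in finite chains. A path and its delay differ by at most $1$. By Proposition 6(2), every closed instance of comprehension has a value bounded by $1$, and so does every universal closure. All the axioms therefore lie in the separator of bounded paths, and no tensor of them equals $\bot$. ∎

**Proof of Proposition 8.** Take a clause with a tame block $B$, and assign elements of $\mathbb W_k$ to the variables so that all premises equal $\bot$. For $j\le k$, apply tameness to the weight $w(x)=x(j)$. Some premise $p$ inside $B$ satisfies $j\le w(p)\le w(B)$, the first inequality coming from Proposition 6(1). Hence $\bigotimes B=\bot$. As negation is involutive, $\mathbb W_k$ satisfies the clause itself.

For $k\ge1$, the path $(0,\dots,0,1)$ is the greatest element of $\mathbb W_k\setminus\{\top\}$. It belongs to every nontrivial filter, so $\mathbb W_k$ is subdirectly irreducible. By Theorem 2, it validates $\alpha$. Finally, $\mathbb W$ embeds in $\prod_{k\ge1}\mathbb W_k$. ∎

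## B The paradox

**Proof of Lemma 9.** Add countably many constants and enumerate the formulas $\psi(x)$ with at most one free variable. Starting from $\mathsf{NS}+\mathsf{EM}_N$, we treat them in turn. Let $T$ be the current consistent theory, and let $c$ be a constant occurring in neither $T$ nor $\psi$.

If $T+N\cdot\psi(c)$ is consistent, we add this sentence. No consistent extension then proves $\neg\psi(c)$. Otherwise $T\vdash\neg(N\cdot\psi(c))^k$ for some $k\geq 1$. Affine logic proves $(\chi\vee\chi')^k\to\chi\vee\chi'^k$, so $\mathsf{EM}_N$ gives $T\vdash\neg\psi(c)^N$. Since $c$ is fresh, $T\vdash\neg\exists x\,\psi^N$.

Let $\mathcal S$ be a maximal consistent extension of the union of these theories. It is deductively closed and satisfies (2). If $\chi,\chi'\notin\mathcal S$, then $\neg\chi^k,\neg\chi'^k\in\mathcal S$ for some $k$. Since $(\chi\vee\chi')^{2k}\vdash\chi^k\vee\chi'^k$, we get $\chi\vee\chi'\notin\mathcal S$. So $\mathcal S$ contains a disjunct of every closed instance of $\mathsf{EM}_N$, which is (1). ∎

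**Proof of Proposition 10.** Item 1 follows from $\varphi\vdash\neg\neg\varphi$. The claim for $\otimes$ follows from deductive closure and weakening. The claim for $\exists^*$ follows from existential introduction and Lemma 9(2). The dual claims and item 4 are then immediate.

The first half of item 5 is Lemma 9(1) applied to $\varphi^N$. For the second half, if $(\neg\varphi)^{N^2}$ is possible, so is $(\neg\varphi)^N$. This means that $N\cdot\varphi$ is not true. By Lemma 9(1), $\varphi^N$ is false, and hence so is $\sigma\varphi$. ∎

**Proof of Lemma 11.** Equality is reflexive. Instantiating $z$ by $\{x\mid\varphi\}$ gives

$$\mathsf{NS}\vdash(t=u)\otimes\varphi(t)\to\varphi(u).$$

Symmetry, transitivity and replacement follow. With $\varphi(x)=(t=x)^k$, we obtain $\mathsf{NS}\vdash(t=u)\to(t=u)^k$. If $t=u$ is not true, then some power of it is false by maximality, so it is itself false.

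Terms define functions on $M$ by replacement. For $a\in M$, let $\mathrm{ext}(a)$ be the set of $b$ such that $b\in a$ is true. The extension of $0$ is empty, and that of the term $\{a\}$ has the single element $a$. This proves the claim about singletons.

Put $\{a,b\}\triangleq\{x\mid (x=a)\mathbin{⅋}(x=b)\}$, whose extension consists of $a$ and $b$, and put $\langle a,b\rangle\triangleq\{\{a\},\{a,b\}\}$. Taking extensions twice recovers the ordinary Kuratowski pair of $a$ and $b$. So this pairing is injective. ∎

**Proof of Lemma 12.** Code tuples by pairs nested to the right. For a fresh variable $z$, let $\Psi_i^z$ be $\Psi_i$ with each $P_j(\bar u)$ replaced by $\langle j,z,\bar u\rangle\in z$. Put

$$\chi_i(p)\triangleq\exists^*z\,\exists^*\bar x_i\,\big(p=\langle i,z,\bar x_i\rangle\otimes\Psi_i^z(\bar x_i)\big),\qquad q\triangleq\{p\mid\chi_1(p)\mathbin{⅋}\cdots\mathbin{⅋}\chi_n(p)\}.$$

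Let $P_i(\bar x)$ be $\langle i,q,\bar x\rangle\in q$, so that $\Psi_i$ becomes $\Psi_i^q$. By comprehension, $P_i(\bar a)$ is equivalent to the body of $q$ at $p=\langle i,q,\bar a\rangle$.

If $\Psi_i^q(\bar a)$ is true, the witnesses $q,\bar a$ make this body true. Suppose that it is false, and consider any instance of the matrix of any $\chi_j$. Either its equation is false, or $j=i$ and its witnesses equal $q,\bar a$, in which case its second factor is false. So the body is false by Proposition 10. ∎

**Proof of Lemma 13.** We argue by induction on $\theta$, allowing parameters from $M$. For literals, use Proposition 10(2) and (5). The inductive steps of the first claim are Proposition 10(2) and (3).

For the second claim we use their contrapositives. A possible tensor or $\forall^*$-sentence has all its components possible. A possible $⅋$ or $\exists^*$-sentence has at least one possible component. ∎

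**Proof of Lemma 15.** Write $\forall^\circ x\,\theta$ for $\forall x(\neg Dx\vee\theta)$, and $\exists^\circ x\,\theta$ for $\exists x(Dx\wedge\theta)$. These range over the support and over the firm elements respectively. Let $\mathrm{Lad}$ be the conjunction of

$$\begin{aligned}
&\forall^\circ x,y,z\ \big[(Rxy\vee\neg Rxy)\wedge(\neg Rxy\vee\neg Ryx)\wedge(\neg Rxz\vee Rxy\vee Ryz)\big],\\
&\forall^\circ x\ \textstyle\bigvee_i(C_ix\wedge\neg C_{i+1}x\wedge\neg C_{i+2}x),\\
&\forall^\circ x,y\ \big[Rxy\vee Ryx\vee\textstyle\bigvee_i(C_ix\wedge C_iy)\big],\\
&\forall^\circ x\ \big[(C_0x\wedge\forall^\circ y\,\neg Ryx)\vee\exists^\circ y\,\big(Ryx\wedge\textstyle\bigvee_i(C_iy\wedge C_{i+1}x)\wedge\forall^\circ z(\neg Ryz\vee\neg Rzx)\big)\big],\\
&(\forall^\circ y,z\ \neg Ryz)\vee\exists^\circ x\,\forall^\circ y,z\,(\neg Rxy\vee\neg Ryz).
\end{aligned}$$

The first three lines express Definition 14(1), and the fourth expresses (2). The last line says that there is at most one rung, or that some firm element has at most one rung above it. This implies (3). Conversely, in a ladder with at least two rungs, a firm predecessor of a top element witnesses it.

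The second claim follows by induction on $d$. If some element has depth greater than $d$, the rung of depth $d$ is not minimal. Then (2) supplies a firm element of depth $d+1$ with the preceding label. ∎

**Proof of Lemma 17.** (1) If $D(a)$ is false, both disjuncts of the new domain formula are false. So the support can only shrink, and Definition 14(1) is inherited. Below, orders, depths and predecessors refer to $\mathbf X$. We use two observations on the second disjunct.

- (i) If it is possible at $a$, then $a<b$ for some $b$ in the support of $\mathbf X$.
- (ii) It is true at a firm $a$ as soon as $a<b$ for some $b$ with $N\cdot D(b)$ true. This applies in particular to a firm $b$.

For Definition 14(2), let $a$ be in the new support. If $a$ was minimal, it remains minimal, with label $0$. Otherwise it is enough to show that $a^-$ stays firm. One of the two disjuncts is possible at $a$.

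If it is the first, then $N\cdot D(a)$ is true by Lemma 9(1), and (ii) applies to $a^-<a$. If it is the second, (i) gives some $b>a$. Its firm predecessor $b^-$ is not below $a$, so $a^-<b^-$, and (ii) applies again.

For Definition 14(3), Lemma 15 and (ii) show that firm elements of depth $2$ stay firm. If the new support has an element of depth at least $2$, it therefore has one of depth exactly $2$. So a nonempty new support has an element of finite depth, and hence a top rung.

(2) If $r$ and $D(a)$ are true, so is the first disjunct. We have already seen that falsity is preserved.

(3) Depths now refer to $\mathbf E$. The first disjunct is false everywhere. By (i), each element of the new support lies below an element of depth at least $k$, so it has depth at least $k+1$.

Let $a$ be firm in $\mathbf E$, of depth at least $k+2$. By Lemma 15, $\mathbf E$ has a firm $b$ of depth $k+1$. Both are firm in $\mathbf X$ and $a<b$, so $a$ stays firm by (ii).

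(4) Refinement preserves $\mathrm{Lad}$, cannot enlarge the support, and keeps firm elements firm. An element of $\mathbf X$ of depth at least $k+2$ lies below a firm element of $\mathbf E$ of depth $k+1$. The latter is firm in $\mathbf X$, so the former is not maximal. ∎

**Proof of Theorem 18.** Assume consistency, and take $F$ and $\mathbf P$ satisfying $(*)$.

*Step 1: $\mathbf L$ and $\mathbf P$ are ladders.* If $v$ were false, then $N\cdot v$ and $F$ would be false. Then $\theta$ would hold, and $v$ would be true by Lemma 13. So $v$ is possible.

By Lemma 13 again, $\theta$ holds in $(\sigma F,\sigma\mathbf P)$. Under its first two disjuncts, $\mathbf L$ is empty. Under the third, $\sigma F$ is true and $\mathbf L$ refines the ladder $\sigma\mathbf P$, which refines $\mathbf P$. In all cases $\mathbf L$ is a ladder, and

$$\mathbf L\text{ is empty or refines }\mathbf P.\tag{$**$}$$

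Put $\mathbf E=2+\mathbf L$. The system $\mathbf L^+$ refines $\mathbf E$, so it is a $0$-truncation of $\mathbf E$. By $(*)$ and Lemma 17(1), $\mathbf P$ is a ladder.

*Step 2: $\mathbf L$ is a nonempty $k$-truncation of $\mathbf E$, with $k=0$ or $k=3$.* Suppose first that $r=v^N$ is possible. Then $N\cdot v$ is true by Lemma 9(1), so $F$ is true. Since $\mathbf P$ is a ladder, $\theta$ holds, so $v$ and $r$ are true. By Lemma 17(2), $\mathbf P$ refines $\mathbf E$. As $F$ is true, $\mathbf L$ refines $\mathbf P$. Hence $\mathbf L$ is a $0$-truncation of $\mathbf E$ in which the element $0$ is firm.

Suppose now that $r$ is false. By Lemma 17(3) and (4), $\mathbf P$ is a $3$-truncation of $\mathbf E$. The sentence $v$ is not true, so $\theta$ does not hold, and $\mathbf P$ is nonempty. Thus $\mathbf E=2+\mathbf L$ has an element of depth at least $3$, and $\mathbf L$ is nonempty. By $(**)$ it refines $\mathbf P$, so it is a $3$-truncation of $\mathbf E$.

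*Step 3: the labels disagree.* Let $a$ be maximal in $\mathbf L$, with label $\ell$. Then $s(a)$ lies in the top rung of $\mathbf E$, which therefore has label $\ell+2$.

By Step 2 and Lemma 17(4), $a$ itself lies in the support of $\mathbf E$, at a depth $d\in\{0,1,3,4\}$. By Lemma 15, its label there is $\ell+2-d$. Truncations preserve labels, so $d\equiv2\pmod 3$. This is a contradiction. ∎

## C The classification

**Proof of Proposition 20.** Let the clause have blocks $B_1,\dots,B_n$. Since none is tame, there are weights $w_i:B_i\to\mathbb N$ such that every premise inside $B_i$ has weight greater than $m_i\triangleq w_i(B_i)$. Choose $N\ge1$ with $N\ge|B_i|(m_i+1)$ for all $i$.

Let $T\supseteq\mathsf{NS}+\alpha$, and let $\mathcal A$ be the $\mathrm{FL_{ew}}$-algebra of all formulas, open or closed, modulo equivalence in $T$. It validates $\alpha$. Put $\rho_i=\{x\mid\neg(x\in x)^{m_i}\}$, and let $a_i$ be the class of $\rho_i\in\rho_i$. Then $a_i=\neg a_i^{m_i}$, so $a_i^{m_i+1}=\bot$.

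Let $c_1,\dots,c_n\in\mathcal A$ satisfy $c_i\otimes c_j=\bot$ for $i\ne j$. Consider any subdirectly irreducible quotient of $\mathcal A$. By Theorem 2, it satisfies the conjunctive form of the clause. Assign $a_i^{w_i(x)}\otimes c_i$ to each $x\in B_i$. A premise inside $B_i$ is then below $a_i^{m_i+1}=\bot$. Any other premise is below $c_i\otimes c_j=\bot$ for some $i\neq j$. Hence, in the quotient, some $i$ satisfies

$$a_i^{m_i}\otimes c_i^{|B_i|}=\bot .$$

This gives $c_i^{|B_i|}\preccurlyeq\neg a_i^{m_i}=a_i$, and so $c_i^N=\bot$.

Thus $\bigvee_i\neg c_i^N=\top$ in every subdirectly irreducible quotient of $\mathcal A$. By Birkhoff's subdirect representation theorem, the same equation holds in $\mathcal A$. ∎

**Proof of Proposition 21.** Let $T$ be the theory. We use induction on $n$, for all $N$ at once. For $n=1$, take $c_1=\top$.

Let $n\ge2$. By Theorem 18, there are formulas $\psi_1,\dots,\psi_K$, with $K\ge1$, such that

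$$\mathsf{NS}\vdash\neg(e_1\otimes\dots\otimes e_K),$$

where $e_j$ is the universal closure of $\neg\psi_j^N\vee N\cdot\psi_j$. We show that $T$ is $(n-1,NK)$-narrow.

Take $c_1,\dots,c_{n-1}$ pairwise contradictory in $T$, and rename variables so that no $\psi_j$ shares a free variable with them. Put $c=c_{n-1}$ and $\beta=\bigvee_{i<n-1}\neg c_i^N$, the empty disjunction being $\bot$. For each $j$, the $n$ formulas

$$c_1,\ \dots,\ c_{n-2},\quad c\otimes\psi_j,\quad c\otimes\neg\psi_j$$

are pairwise contradictory. Narrowness, with the equivalence of $\neg(\chi\otimes\chi')$ and $\chi\to\neg\chi'$, gives

$$T\vdash\beta\vee\big(c^N\to(\neg\psi_j^N\vee N\cdot\psi_j)\big).$$

By generalization and $\mathsf{CD}$, we get $T\vdash\beta\vee(c^N\to e_j)$. When $n=2$, the disjunct $\beta$ is $\bot$ and $\mathsf{CD}$ is not needed.

We now take the tensor of these $K$ formulas. Distributing $\otimes$ over $\vee$ and weakening gives

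$$T\vdash\beta\vee(c^{NK}\to e_1\otimes\dots\otimes e_K),$$

and hence $T\vdash\beta\vee\neg c^{NK}$. Since $\neg c_i^N\vdash\neg c_i^{NK}$, the theory is $(n-1,NK)$-narrow, and the induction hypothesis applies. ∎

**Proof of Theorem 22.** Propositions 20 and 21 give (1)⇒(2). Proposition 8 gives (2)⇒(3), and Theorem 7 gives (3)⇒(1).

A block $B$ fails to be tame exactly when the inequalities $w\ge0$ and $w(p)>w(B)$, for all premises $p$ inside $B$, have an integer solution. They are homogeneous, so a rational solution suffices, and its existence is decidable by linear programming. The clauses are computable by Theorem 2. ∎

**Proof of Corollary 23.** (1) Condition (3) of Theorem 22 is checked one axiom at a time.

(2) Let $a_i(k)=\lfloor k/2\rfloor$, the integer part of $k/2$, except that $a_i(2i+1)=i+1$. These are pairwise incomparable paths. For $i\neq j$, the path $a_i\to a_j$ is therefore eventually positive. So is any finite join of these paths. The axiom thus fails in $\mathbb W$, and Theorem 22 applies.

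(3) We have $\varphi\to\neg\varphi\vdash\neg\varphi^2$ and $\neg\varphi\to\varphi\vdash\neg(\neg\varphi)^2$. So prelinearity implies $\mathsf{EM}_2$, and Theorem 18 applies. ∎
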